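# EMBEDDING ARTINIAN LOCAL RINGS IN COMPLETE INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every Artinian local ring containing $\mathbb Q$ is a subring, and even a direct summand, of an Artinian local complete intersection. For rings of length at most $l$, the same holds in all sufficiently large residue characteristics, with a bound on the length of the extension. Hence ideal membership in characteristic zero can be tested on points with values in complete intersections. In every positive characteristic, there is an Artinian Gorenstein algebra which embeds in no Artinian complete intersection.

## 0. INTRODUCTION

To see the nilpotents of a scheme, one must allow points with values in Artinian local rings. How good can these rings be taken to be? In [**Sch**], SCHOUTENS determined the existentially closed Artinian local rings of bounded length, and deduced that every Artinian local ring embeds in a Gorenstein one. He ends his example (1.8) of such an embedding by observing that the extension is not a complete intersection. Since regular Artinian local rings are fields, this leaves one question in the classical hierarchy: does every Artinian local ring embed in a complete intersection?

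Every Artinian local ring is a quotient of a complete intersection, but subrings are another matter. An embedding cannot be flat unless the ring is a complete intersection already [**Avr**], and the length must in general grow [**Sch**, (2.3)]. The answer turns out to depend on the characteristic.

**Main Theorem.** *Let $R$ be an Artinian local ring containing $\mathbb Q$. Then $R$ is a subring of an Artinian local complete intersection $S$ with the same residue field, such that $R$ is a direct summand of $S$ as an $R$-module.*

No grading is assumed, and the residue field is arbitrary. Since Artinian local rings of bounded length form an elementary class, the theorem transfers to large residue characteristic, mixed characteristic included **(5.3)**. It also gives a Nullstellensatz **(5.2)** and a property of existentially closed rings when the length is unbounded **(5.4)**. In the last section we show that it fails in each positive characteristic.

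The earlier work known to us concerns special extensions. Maps into principal ideal algebras are studied in [**CK**], and graded embeddings in quadratic complete intersections in [**McD**] and [**HWW**]. GABBER used tensor powers of a Jacobian ring to kill differentials (see [**MS**]), and [**QB**] constructs a non-reduced limit of complete intersections with vanishing cotangent complex.

The proof has three stages. In Sections 1–3 we embed multigraded algebras with rational structure constants in monomial complete intersections. The tools are a theorem of HERWIG from finite model theory and the rational homology of Eilenberg–Mac Lane spaces. Monomial rings cannot do more than this in general, because they have no moduli. In Section 4 we therefore show that all parameters of a multigraded algebra can be absorbed into a tensor factor which is a complete intersection. In Section 5 we remove the grading, by setting one parameter equal to a nilpotent element.

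### 0.0. Definitions and Notations.

#### Logic

We use HERWIG's theorem [**Her**]: *every finite structure $A$ in a finite relational language is an induced substructure of a finite structure $A'$, such that each isomorphism between substructures of $A$ extends to an automorphism of $A'$.*

#### Commutative Algebra

Our reference is [**Mats**]. A ring map $R\to S$ is *split* if it has an $R$-linear retraction. We write $R\ltimes N$ for the trivial extension by a module $N$, and $[s]=\{1,\dots,s\}$. For a finite set $X$ of variables, put
$$\Lambda_X=\mathbb Q[X]/(u^2\mid u\in X).$$
It has a basis of monomials $u^V$ with $V\subset X$, and $f_V$ denotes the coefficient of $u^V$ in $f$.

A *multilinear $A$-algebra* is a commutative algebra $R=\bigoplus_{K\subset[s]}R_K$ with $R_\emptyset=A$ and all $R_K$ finite free. We require that $R_KR_L\subset R_{K\cup L}$ for disjoint $K,L$, and $R_KR_L=0$ otherwise. Multilinear modules are defined in the same way.

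Split maps are stable under composition, base change and tensor product. If $g\circ f$ is split, then so is $f$. The following maps are split.

(S1) The inclusion of the invariants of a finite group in a $\mathbb Q$-algebra.

(S2) An injective map from an Artinian Gorenstein ring, since such a ring is self-injective.

(S3) An injective map $\varphi$ of monomial algebras which sends monomials to monomials, provided that a non-zero monomial $m\varphi(x)$, with $x$ a variable, lies in the image only if $m$ does. Indeed, the monomials outside the image then span a complement.

**0.1. Polarisation Lemma.** *Let $\Gamma=\Gamma_0\oplus\dots\oplus\Gamma_r$ be a graded algebra containing $\mathbb Q$. Let $\Gamma^\natural=\bigoplus_{K\subset[r]}\Gamma_{|K|}\,\epsilon^K$, where $\epsilon_i^2=0$. Then $\gamma\mapsto\gamma(\epsilon_1+\dots+\epsilon_r)^{\deg\gamma}$ identifies $\Gamma$ with the invariants of the symmetric group $\mathfrak S_r$ in $\Gamma^\natural$.*

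*Proof.* We have $(\sum\epsilon_i)^j=j!\sum_{|K|=j}\epsilon^K$. ∎

## 1. GLUING SQUAREFREE POINTS

**1.1. Definition.** Let $R$ be a finite dimensional positively graded algebra with $R_0=\mathbb Q$. A *point* of $R$ is a pair $(X,\varphi)$, where $\varphi\colon R\to\Lambda_X$ is a degree preserving algebra map. It restricts to any subset of $X$, by setting the other variables to zero. Isomorphisms of points are given by bijections of the sets of variables.

Let $\mathcal K(R)$ be the vector space with basis the isomorphism classes of points. It is an $R$-module under
$$r\cdot[X,\varphi]=\sum_{V\subset X}\varphi(r)_V\,[X\setminus V,\varphi].$$
Sending $[X,\varphi]$ to the linear form $r\mapsto\varphi(r)_X$ defines an $R$-linear map $\pi\colon\mathcal K(R)\to R^*$. This construction is dual to CAMERON's algebra of an age [**Cam**].

**1.2. Proposition.** *If $\pi$ has an $R$-linear section $\sigma$, then there is a split map $R\to\Lambda_Y$ which multiplies degrees by a constant.*

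*Proof.* Let $(X_i,\varphi_i)$ be the finitely many points occurring in $\sigma(R^*)$, and let $A=\bigsqcup X_i$. For $j\ge1$ and $\psi\in R^*$, introduce a $j$-ary relation on $A$. It holds of the tuples enumerating a $j$-element subset $V$ of some $X_i$ with $\varphi_i(\cdot)_V=\psi$. We keep the finitely many non-empty relations.

Take $A'$ as in HERWIG's theorem and put $G=\operatorname{Aut}A'$. Let $\Delta$ consist of all $G$-translates of subsets of the $X_i$. The structure induced on $V\in\Delta$ determines a point $(V,\varphi_V)$, and these points are compatible with restriction. Two of them are isomorphic if and only if they are conjugate under $G$.

The ring $\Lambda_\Delta=\Lambda_{A'}/(u^V\mid V\notin\Delta)$ embeds in $\prod_{V\in\Delta}\Lambda_V$. So the $\varphi_V$ glue to an algebra map $\varphi\colon R\to\Lambda_\Delta^G$. An invariant $f$ defines a linear form $[V,\varphi_V]\mapsto f_V$ on the submodule spanned by these points, and $(\varphi(r)f)(\xi)=f(r\xi)$. Hence $f\mapsto f\circ\sigma\in R^{**}=R$ is an $R$-linear retraction. By (S1), the map $R\to\Lambda_\Delta$ is split.

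For each $V\notin\Delta$, adjoin to $\Lambda_{A'}$ a variable $z_V$ with $z_V^{|V|}=0$. Map $\Lambda_\Delta$ to this ring by $u\mapsto u\prod_{V\ni u}z_V$. Multiply each image by further square-zero variables, used for that $u$ only, so that all images have the same degree. This map is split by (S3). Finally, $\mathbb Q[z]/(z^j)$ embeds in $\Lambda_{[j-1]}$ by sending $z$ to the sum of the variables, and this is split by (S2). ∎

## 2. WEIGHTED CONFIGURATIONS

**2.1. Notation.** Fix non-empty finite sets of *labels* $L_1,L_2,L_3$, with typical elements $b,c,w$. Their degrees are $\{1\}$, $\{2\}$ and $\{1,2\}$ respectively. Fix integers $m^w_{bc}\ge0$ such that
$$\sum_w m^w_{bc}=q\ge3\quad\text{for all }b,c,\qquad\sum_{b,c}m^w_{bc}=q'\quad\text{for all }w.$$
Let $D$ be the multilinear $\mathbb Q$-algebra with basis $1,x_b,x_c,x_w$, in which
$$x_bx_c=x_cx_b=\sum_w m_{bc}^wx_w.\tag{2.1.1}$$

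A *diagram* $E$ in a $\mathbb Q$-linear abelian category consists of objects $E_K$, for $K\subset\{1,2\}$, and maps $x_l\colon E_K\to E_{K\setminus\deg l}$, for $\deg l\subset K$, satisfying (2.1.1).

Let $\mathcal V_0$ be the category of $\mathbb Q$-vector spaces, and $\mathcal V_{n+1}$ the category of diagrams in $\mathcal V_n$. Let $\mathcal A_n\subset\mathcal V_n$ consist of the finite dimensional objects. These are the duals of the multilinear $D^{\otimes n}$-modules. The category $\mathcal V_1$ is the module category of a finite dimensional algebra of finite global dimension, given by an acyclic quiver with relations. The category $\mathcal V_n$ is that of its $n$-th tensor power.

**2.2. Definition.** Consider a finite tripartite graph with vertex classes $1,2,3$. An edge has *type* $i$ if it joins the two classes other than $i$. A *configuration* is such a graph, with the edges of type $i$ labelled by elements of $L_i$, subject to the following conditions.

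- For each $c$, each edge of type 1 lies in exactly $q$ triangles having an edge labelled $c$.
- For each $b$, each edge of type 2 lies in exactly $q$ triangles having an edge labelled $b$.
- Each edge labelled $w$ lies in exactly $m^w_{bc}$ triangles with labels $b,c,w$.

A *shape* of degree $\{1,2\}$ is a configuration, and its *cells* are its edges. There is one shape of degree $\{i\}$. It has $q$ cells with each label in $L_i$. There is also one shape of degree $\emptyset$. In addition, every shape has an empty cell $\emptyset$, of degree $\emptyset$. A labelled cell has the degree of its label.

We define a partial join of cells. Put $\emptyset\vee\beta=\beta\vee\emptyset=\beta$. Put $\beta\vee\gamma=\gamma\vee\beta=\mu$ if $\beta,\gamma,\mu$ are the edges of types $1,2,3$ of a triangle.

Let $G_\tau$ be the group of label preserving permutations of the cells of $\tau$ if $\tau$ has degree $\{i\}$, and the trivial group otherwise.

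Let $E$ be a diagram and $\tau$ a shape of degree $K$. A *weighting* is a family $y_\kappa\in E_{K\setminus\deg\kappa}$, indexed by the cells, such that
$$x_ly_\kappa=\sum_{\beta\text{ labelled }l}y_{\kappa\vee\beta}\qquad(\deg l\subset K\setminus\deg\kappa),\tag{2.2.1}$$
where undefined terms are omitted. The weightings form an object $Y_\tau E$, additive in $E$.

For a cell $\beta$, the cells which can be joined to $\beta$ form a copy of the shape of degree $K\setminus\deg\beta$. It carries the weighting $y|\beta=(y_{\kappa\vee\beta})_\kappa$, which is well defined up to the group of that shape.

For a functor $S\colon\mathcal A_n\to\mathcal V_0$ with $S(0)=0$, not necessarily additive, and for $E\in\mathcal A_{n+1}$, put
$$\Phi S(E)_K=\bigoplus_{\deg\tau=K}S(Y_\tau E)_{G_\tau},\qquad x_l=\sum_{\beta\text{ labelled }l}S(y\mapsto y|\beta).$$
The subscript denotes coinvariants. By the third condition on configurations, $\Phi S(E)$ is a diagram. The operation $\Phi$ is exact in $S$. We apply it componentwise to functors with values in $\mathcal V_n$.

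Let $\bar{\mathbb Q}(V)$ be the vector space on symbols $\langle v\rangle$, for $v\in V$, modulo $\langle0\rangle$. Then $\langle y\rangle\mapsto y_\emptyset$ defines a map of diagrams $p\colon\Phi\bar{\mathbb Q}(E)\to E$.

**2.3. Proposition.** *For $E\in\mathcal A_1$, the map $p$ is surjective, and its kernel is an injective object of $\mathcal V_1$.*

*Proof.* Suppose we are given $e\in E_K$ and elements $z_l$, for $\deg l\subset K$, with $p(z_l)=x_le$. If $K=\{1,2\}$, suppose also that
$$x_cz_b=x_bz_c=\sum_w m^w_{bc}z_w.\tag{1}$$
We will find $z$ with $p(z)=e$ and $x_lz=z_l$. This suffices. Indeed, a lifting through $p$ which is defined on a subobject of a finite dimensional diagram can then be extended, one homogeneous vector at a time.

The case $K=\emptyset$ is clear. Let $K=\{i\}$. After subtracting a weighting with $y_\emptyset=e$, we may assume $e=0$. The kernel of $\bar{\mathbb Q}(E_\emptyset)\to E_\emptyset$ is spanned by the elements $\langle v\rangle+\langle v'\rangle+\langle-v-v'\rangle$. Each of these is obtained by putting the three weights on cells with the same label, and zero elsewhere.

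Let $K=\{1,2\}$. The spaces containing the $z_l$ have bases consisting of orbits of non-zero weightings. Call the data *effective* if all coefficients are non-negative integers.

*Reduction to effective data.* It suffices to find effective data with $e=0$ whose supports contain the given ones. For $l\in L_1\cup L_2$, let $z_l'$ be the sum of $\langle y\rangle+\langle-y\rangle$ over the support of $z_l$. For every $w$, put
$$z'_w=N\sum_{v}(\langle v\rangle+\langle-v\rangle),$$
with $N$ large and $v$ running over a large finite subset of $E_\emptyset$. Then $qz'_w-x_cz'_b$ is a sum of terms $\langle v\rangle+\langle-v\rangle$. For each such term, add to $z_b'$ the weighting with weights $v,-v$ on two cells labelled $c$, and zero elsewhere. Treat the $z'_c$ in the same way. The resulting data satisfy (1), with $e=0$.

*Matching.* Let the data be effective, and view each $z_l$ as a multiset of weightings. Add zero weightings until all these multisets have the same size $N$. We attach to each member a block of coloured slots.

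- A member $y$ of $z_b$ gets a slot of colour $(b,c,y_\gamma)$ for each of its cells $\gamma$, where $c$ is the label of $\gamma\neq\emptyset$.
- The members of $z_c$ are treated symmetrically.
- A member $v$ of $z_w$ gets $m^w_{bc}$ slots of colour $(b,c,v)$.

For $v\ne0$, the three families of blocks contain equally many slots of colour $(b,c,v)$, by (1). The same then holds for $v=0$, since each family has $Nq$ slots for each pair $(b,c)$. Identify the three sets of slots, preserving colours. We obtain a set $\Sigma$ with three partitions, where all blocks of the $i$-th partition have the same size $n_i$.

*Unfolding.* Let $\pi_i$ be a permutation of $\Sigma$ whose cycles are the blocks of the $i$-th partition. For $T\subset[3]$, let $\pi_i$ act on $\Sigma\times\{T\}$ in the given way if $i\in T$, and trivially otherwise. Let $H$ be the finite group they generate on the union of these eight sets, and put $H_T=\langle\pi_i\mid i\in T\rangle$.

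Killing the generators outside $T$ defines a retraction $H\to H_T$. (Such groups are used in [**ABO**].) It follows that $H_T\cap H_{T'}=H_{T\cap T'}$. Also $|H_i|=n_i$.

The diagonal action of $H$ on $\Sigma\times H$ is free. Take the orbits of $H_{[3]\setminus\{i\}}$ as vertices of class $i$, and the orbits of $H_i$ as edges of type $i$. By the formula for intersections, there are no multiple edges, and distinct elements of $\Sigma\times H$ give distinct triangles.

There are no other triangles. Indeed, let $H_1g_1,H_2g_2,H_3g_3$ be the edges of a triangle, inside an orbit identified with $H$. Then $g_ig_j^{-1}\in H_{\{i,j\}}$. Applying the retraction onto $H_{\{1,2\}}$ to
$$(g_1g_2^{-1})(g_2g_3^{-1})(g_3g_1^{-1})=1$$
gives $g_1g_2^{-1}\in H_1H_2$. So the first two edges have a common element. It lies in both vertices of the third edge, hence in that edge.

Each edge projects bijectively onto a block of $\Sigma$, and each block is covered $|H|$ times. Give each edge the label of its block, and as weight the value at the empty cell of the corresponding member of $z_l$. Put $y_\emptyset=|H|e$. We obtain a weighting $y$ of a configuration, and $z=\langle y\rangle/|H|$ is as required. ∎

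**2.4. Definition.** Let $\mathbb S_k$ be the reduced simplicial vector space on the simplicial sphere $\Delta^k/\partial\Delta^k$. Call a functor $S\colon\mathcal A_n\to\mathcal V_0$ with $S(0)=0$ *negligible* if there is a constant $d$ such that
$$\pi_jS(E\otimes\mathbb S_k)=0\qquad\text{for all }E,\ k\geq1\text{ and }j<2k-d.$$
This is a uniform vanishing of the stable derived functors of [**DP**]. If two terms of a short exact sequence are negligible, then so is the third. If $S$ is negligible, then so are the components of $\Phi S$.

For $V\in\mathcal A_0$, the groups $\pi_j\bar{\mathbb Q}(V\otimes\mathbb S_k)$ are the reduced rational homology groups of $K(V,k)$. By SERRE's computation [**Ser**], in the range $j<2k$ they equal $V$ for $j=k$ and vanish otherwise. Therefore
$$Z(V)=\ker\big(\bar{\mathbb Q}(V)\to V\big)$$
is negligible.

**2.5. Lemma.** *If $S$ is negligible, then $\Phi S(E)$ is injective in $\mathcal V_1$, for every $E\in\mathcal A_{n+1}$.*

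*Proof.* We use the tensor product of contravariant with covariant functors on $\mathcal A_n$. The functor $\bar{\mathbb Q}(\operatorname{Hom}(-,Y))$ is projective, and its tensor product with $S$ is $S(Y)$. By **(2.4)**, the normalised complex of $\bar{\mathbb Q}(\operatorname{Hom}(-,Y\otimes\mathbb S_k))$ begins with a projective resolution of $\operatorname{Hom}(-,Y)$, shifted by $k$. Letting $k$ grow, we get
$$\operatorname{Tor}_i(\operatorname{Hom}(-,Y),S)=0\qquad\text{for all }i\ge0.\tag{1}$$

Let $P_\bullet$ be a finite projective resolution of a simple object $T$ of $\mathcal V_1$. For $M\in\mathcal A_n$, apply **(2.3)** to the diagram $\operatorname{Hom}(M,E)$. It shows that the cone of
$$\operatorname{Hom}\big(P_\bullet,\Phi\bar{\mathbb Q}(\operatorname{Hom}(M,E))\big)\to\operatorname{Hom}\big(P_\bullet,\operatorname{Hom}(M,E)\big)$$
is exact except at its left end.

View this cone as a bounded complex of functors in $M$. Since $Y_\tau\operatorname{Hom}(M,E)=\operatorname{Hom}(M,Y_\tau E)$, its terms are sums of projective functors and of functors as in (1). So they have no higher Tor with $S$, and tensoring with $S$ preserves the stated exactness. By (1), the result is a shift of $\operatorname{Hom}(P_\bullet,\Phi S(E))$. Hence $\operatorname{Ext}^i(T,\Phi S(E))=0$ for $i>0$. ∎

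**2.6. Proposition.** *For every $E\in\mathcal A_n$, the map $\Phi^n\bar{\mathbb Q}(E)\to E$ given by $\langle y\rangle\mapsto y_\emptyset$ has a section in $\mathcal V_n$.*

*Proof.* Consider the exact sequence
$$0\to\Phi^nZ\to\Phi^n\bar{\mathbb Q}\to\Phi^n\mathrm{Id}\to0.$$
The components of $\Phi^nZ$ are negligible. We show by induction that its values are injective, the case $n=0$ being trivial.

Let $T\in\mathcal V_n$ be simple, with finite projective resolution $P_\bullet$. By induction, $\operatorname{Hom}(P_\bullet,\Phi^nZ)$ is a finite resolution of $S_T=\operatorname{Hom}(T,\Phi^nZ)$ by negligible functors. So $S_T$ is negligible. As $\Phi$ is exact, for simple $T'\in\mathcal V_1$ and $i>0$ we obtain from **(2.5)** that
$$\operatorname{Ext}^i(T\otimes T',\Phi^{n+1}Z(E))=\operatorname{Ext}^i(T',\Phi S_T(E))=0.$$
The objects $T\otimes T'$ are all the simple objects of $\mathcal V_{n+1}$, so the induction is complete. Thus $\Phi^n\bar{\mathbb Q}(E)\to\Phi^n\mathrm{Id}(E)$ has a section.

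It remains to find a *natural* section of $\Phi\,\mathrm{Id}\to\mathrm{Id}$ on $\mathcal A_1$, since such a section can be iterated. In degrees other than $\{1,2\}$ this map is bijective, because a $G_\tau$-invariant weighting is determined by $y_\emptyset$. In degree $\{1,2\}$ it is surjective by **(2.3)**. The functor $E\mapsto E_{\{1,2\}}$ is representable, so YONEDA's lemma gives a natural section in that degree. It commutes with the $x_l$ by the bijectivity in lower degrees. ∎

## 3. THE RATIONAL CASE

We now turn weightings into points.

**3.1. Lemma.** *Given finitely many shapes, there is an integer $a$ with the following property. Each shape $\tau$, of degree $K$ say, can be realised on a set $X_\tau$ of size $a(|K|+1)$, its cells $\kappa$ being distinct subsets of size $a|\deg\kappa|$, in such a way that:*

(i) *Two cells are disjoint if and only if their join is defined, and the join is then their union. Every inclusion between cells arises from a join.*

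(ii) *For $\beta\neq\emptyset$, the set $X_\tau\setminus\beta$, with the cells it contains, is a copy of the realisation of the shape of degree $K\setminus\deg\beta$. Each element of $G_\tau$ is induced by a permutation of $X_\tau$.*

(iii) *Up to isomorphism, a cell together with the labelled cells it contains depends only on its label.*

*Proof.* We may assume that a non-empty configuration is among the given shapes. Let $h$ exceed the number of vertices of each given configuration.

Let $\{i,j,k\}=[3]$. A *marker of type $k$* is a pair $(v_i,v_j)$, where each entry is a vertex of the indicated class or the symbol $*$, and the entries are not adjacent. Take each pair of non-adjacent vertices once. Repeat the pairs with one $*$, so that each vertex of class $i$ or $j$ occurs in exactly $h$ markers of type $k$. Repeat $(*,*)$, at least once, so that there are exactly $a$ markers of each type. Let $X_\tau$ be the set of all markers.

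The marker $(v_i,v_j)$ is declared to belong to

- the edges of type $j$ through $v_i$,
- the edges of type $i$ through $v_j$,
- the edges of type $k$ through neither.

Then the three edges of any triangle partition $X_\tau$. Each edge has $(a-2h)+h+h=a$ elements, and distinct edges give distinct sets.

Two edges which are not in a common triangle meet. If they have the same type, they share a marker $(*,*)$. Otherwise write them as $v_iv_k$ and $v_jv_k'$. If $v_k\ne v_k'$, they share a marker $(v_k,*)$ of type $i$. If $v_k=v_k'$, then $v_i$ and $v_j$ are not adjacent, and the edges share $(v_i,v_j)$.

Fix an edge $\beta$ of type $k$. Each of its triangles, with third vertex $v$ say, gives a partition $X_\tau\setminus\beta=\gamma_v\sqcup\mu_v$ into edges of types $i$ and $j$. Among the markers in which $v$ occurs, $h$ lie in $\gamma_v$ and in no other $\gamma_{v'}$. The remaining $h$ lie in every $\gamma_{v'}$ except $\gamma_v$. Any marker containing none of these vertices lies in all or in none of the $\gamma_v$. Since $|\gamma_v|=a$, the set system $(X_\tau\setminus\beta,(\gamma_v)_v)$ is determined by its index set, and every bijection of index sets is induced by an isomorphism.

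Realise the cells of types 1 and 2 by their edges, and a cell of type 3 by the complement of its edge. Realise the shapes of degree $\{i\}$ by the set systems just described, and the shape of degree $\emptyset$ by a set of $a$ elements. Properties (i)–(iii) follow. ∎

**3.2. Proposition.** *Let $B=D^{\otimes n}$ and let $N$ be a multilinear $B$-module. There are integers $d,d'$ and a split map $B\ltimes N\to\Lambda_Y$ which sends $B_L$ into degree $d|L|$ and $N_L$ into degree $d|L|+d'$.*

*Proof.* Put $R=B\ltimes N$ and $E=N^*$. Take a section as in **(2.6)**, and realise the finitely many shapes it involves by **(3.1)**. Grade $R$ by giving $B_L$ degree $a|L|$ and $N_L$ degree $a(n+|L|)+1$.

The space $\Phi^n\bar{\mathbb Q}(E)$ is spanned by symbols $\langle y\rangle$. Here $\tau=(\tau_1,\dots,\tau_n)$ is a tuple of shapes, and $y=(y_\kappa)$ is indexed by tuples of cells and satisfies (2.2.1) in each coordinate. Regard the $y_\kappa$ as linear forms on $N$. Let $X$ be the disjoint union of the $X_{\tau_i}$ and one more element $o$, and identify a tuple of cells with its union. Define $\varphi_y\colon R\to\Lambda_X$ by
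$$\varphi_y(x_l^{(i)})=\sum_{\beta\in\tau_i\text{ labelled }l}u^\beta,\qquad\varphi_y(\nu)=\sum_\kappa y_\kappa(\nu)\,u^{X\setminus\kappa}\quad(\nu\in N),$$
where $x_l^{(i)}$ lies in the $i$-th factor of $B$.

By **(3.1)**(i) and the definition of a configuration, the relations of $B$ hold. By **(3.1)**(i) and (2.2.1), the map is $B$-linear on $N$. Finally $\varphi_y(N)^2=0$, because all monomials of $\varphi_y(N)$ contain $o$. So $(X,\varphi_y)$ is a point.

By **(3.1)**(ii), its restriction to $X\setminus\beta$ is the point attached to $y|\beta$. Hence
$$\langle y\rangle\mapsto[X,\varphi_y]-[X,\varphi_0]$$
is a well defined $B$-linear map to $\mathcal K(R)$. Composing it with the section gives a $B$-linear map $\sigma_N\colon N^*\to\mathcal K(R)$ with $\pi\sigma_N=\mathrm{id}$.

By **(3.1)**(iii), the restriction of $\varphi_y$ to $\kappa$ depends only on the labels of $\kappa$. Send the corresponding dual basis vector of $B^*$ to this point. This gives a $B$-linear map $\sigma_B\colon B^*\to\mathcal K(R)$ with $\pi\sigma_B=\mathrm{id}$, whose image is killed by $N$. For $\nu\in N$, repeated use of (2.2.1) gives
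$$\nu\cdot[X,\varphi_y]=\sum_\kappa y_\kappa(\nu)[\kappa,\varphi_y]=\sigma_B\big(x\mapsto y_\emptyset(x\nu)\big).$$
Thus $\sigma_B\oplus\sigma_N$ is an $R$-linear section of $\pi$, and **(1.2)** applies. ∎

**3.3. Proposition.** *Let $N$ be a finite $\mathbb Z$-graded $\Lambda_X$-module. There are integers $d,d'$ and a split map $\Lambda_X\ltimes N\to\Lambda_Y$ which sends $(\Lambda_X)_j$ into degree $dj$ and $N_j$ into degree $dj+d'$.*

*Proof.* Shift $N$ into degrees $0,\dots,r$, where $r\ge\max(2,|X|)$. Let $\Lambda'$ be the monomial algebra on variables $u^{(i)}$, for $u\in X$ and $i\in[r]$, with relations $u^{(i)}v^{(i)}=0$ and $u^{(i)}u^{(j)}=0$. It acts on $N^\natural=\bigoplus N_{|K|}\epsilon^K$ through $u^{(i)}\mapsto u\epsilon_i$. As in **(0.1)**, the ring $\Lambda_X\ltimes N$ is the ring of $\mathfrak S_r$-invariants of $\Lambda'\ltimes N^\natural$, via $u\mapsto\sum_iu^{(i)}$.

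For $i<j$, let $B_{ij}$ be the subalgebra of $\Lambda'$ generated by the $u^{(i)}$ and $u^{(j)}$. Rename these generators $u^{(i,j)}$ and $u^{(j,i)}$. Put $B'=\bigotimes_{i<j}B_{ij}$. The map
$$\Lambda'\to B',\qquad u^{(i)}\mapsto\prod_{j\ne i}u^{(i,j)}$$
is split by (S3). Its retraction is homogeneous for the multigrading by the ordered pairs $(i,j)$.

Let $N'$ be the quotient of $B'\otimes_{\Lambda'}N^\natural$ by its components of non-squarefree multidegree. The induced retraction onto $N^\natural$ kills these components. So $\Lambda'\ltimes N^\natural\to B'\ltimes N'$ is split, and $N'$ is multilinear.

It now suffices to make $B_{ij}$ a graded algebra retract of an algebra $D$ as in **(2.1)**. For then $B'\ltimes N'$ is a retract of $D^{\otimes n}\ltimes N'$, and **(3.2)** applies.

Take $L_1=L_2=X\sqcup\{0\}$. Let $\mu_1,\dots,\mu_k$ be the matrices $(e_u-e_0)\otimes(e_v-e_0)$, for distinct $u,v\in X$, and put $\mu_0=-\sum_{w\ge1}\mu_w$. Let $J$ be the all-one matrix. Put $m^w=MJ+\mu_w$ for $0\le w\le k$, with $M$ large. These matrices satisfy **(2.1)**, and they form a basis of $\mathbb QJ\oplus\langle\mu_1,\dots,\mu_k\rangle$. Since the multiplication of $D$ is dual to the inclusion of this space in $\mathbb Q^{L_1}\otimes\mathbb Q^{L_2}$, we get $D\cong B_{ij}\times_{\mathbb Q}\Lambda_{[2]}$. ∎

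**3.4. Theorem.** *Every multilinear $\mathbb Q$-algebra $R$ has a split map to some $\Lambda_Y$.*

*Proof.* We prove this by induction on $s$, with the additional claim that there are integers $d_i$ such that $R_K$ is sent into degree $\sum_{i\in K}d_i$. Write $R=R'\ltimes N$, where $N$ is the sum of the $R_K$ with $s\in K$. Take a split map $R'\to\Lambda_X$ by induction. Its base change $R\to\Lambda_X\ltimes(\Lambda_X\otimes_{R'}N)$ is split, and the module on the right is $\mathbb Z$-graded. Now apply **(3.3)**. ∎

## 4. ABSORBING THE PARAMETERS

If a $k$-algebra $R$ has a split map to $\Lambda_Y\otimes k$, then every derivation of $k$ extends to $R$. So **(3.4)** does not carry over to transcendental structure constants. In this section we find a substitute. Unadorned tensor products are over $\mathbb Q$.

**4.1. Definition.** Let $R$ be a multilinear algebra over a $\mathbb Q$-algebra $U$, and put $M_K=\operatorname{Hom}_U(R_K,U)$. Order the partitions of $[s]$ by writing $P\le Q$ if $P$ refines $Q$. Put
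$$U_P=\bigotimes_{K\in P}U,\qquad M_P=\bigotimes_{K\in P}M_K,\qquad M_{P,Q}=M_P\otimes_{U_P}U_Q\quad(P\le Q).$$
Here $U_P\to U_Q$ is multiplication. In particular, all $U_P$ are quotients of $U^{\otimes s}$.

The module $M_{P,Q}$ is covariant in $Q$. It is contravariant in $P$, through the duals of the multiplication maps of $R$. So we have a complex of $U^{\otimes s}$-modules
$$\mathcal D^j(U,R)=\bigoplus_{P_0<\dots<P_j}M_{P_0,P_j},$$
with the usual alternating differential. The term of the one-block partition is a quotient complex, which gives an exact sequence
$$0\to\mathcal D'\to\mathcal D\to M_{[s]}\to0.\tag{4.1.1}$$
All this is functorial for *morphisms of pairs* $(U,R)\to(U',R')$. By this we mean a ring map $U\to U'$ together with a graded isomorphism $R\otimes_UU'\cong R'$.

**4.2. Lemma.** *Let $R$ be multilinear over $C$, and let $\nu\in M_{[s]}$ lift to $H^0\mathcal D(C,R)$. Then there are a multilinear $\mathbb Q$-algebra $B$, a graded $C$-algebra map $\chi\colon R\to B\otimes C$ and a linear form $\beta$ on $B_{[s]}$, such that $(\beta\otimes1)\chi=\nu$ on $R_{[s]}$.*

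*Proof.* Let $(y_P)$ be a cocycle lifting $\nu$. Choose finite dimensional $\mathbb Q$-subspaces $V_K\subset M_K$ such that $y_P\in\bigotimes_{K\in P}V_K$ for all $P$. Let $F$ be the free multilinear $\mathbb Q$-algebra on the spaces $V_K^*$, placed in degree $K\ne\emptyset$. Then $F_{[s]}=\bigoplus_P\bigotimes_{K\in P}V_K^*$, so that $\beta=\sum y_P$ is a linear form on $F_{[s]}$.

Let $B$ be the quotient of $F$ by the ideal spanned by those $f\in F_K$, with $K\ne\emptyset$, for which $\beta(fF_{[s]\setminus K})=0$. Evaluation gives $C$-linear maps $\chi\colon R_K\to V_K^*\otimes C$.

Take $r\in R_K$ and $r'\in R_L$, with $K,L$ disjoint and non-empty. For each partition $P'$ of the complement of $K\cup L$, consider the cocycle equation at
$$P'\cup\{K,L\}<P'\cup\{K\cup L\}.$$
Together, these equations say that $\chi(r)\chi(r')-\chi(rr')$ pairs to zero with $F_{[s]\setminus(K\cup L)}$. So this element vanishes in $B\otimes C$. Finally, $(\beta\otimes1)\chi=y_{\{[s]\}}=\nu$. ∎

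The obstruction to lifting $\nu$ lies in $H^1\mathcal D'$. The next lemma shows that, over a smooth ring, it is made of differential forms of positive degree. Compare the diagonal filtration of GELFAND and FUKS [**Fuk**].

For partitions $P\le Q$, integers $a\ge1$ and $b_K\ge0$, and a finite free $U$-module $\Omega$, put
$$G(\Omega)=M_{P,Q}\otimes_{U_Q}{\bigwedge}^a\Big(\bigoplus_{K\in Q}(\Omega^{(K)})^{b_K}\Big).$$
Here $\Omega^{(K)}$ is the extension of $\Omega$ to $U_Q$ along the factor $K$.

**4.3. Lemma.** *Consider the pairs $(U,R)$ in which $U$ is a polynomial ring over $\mathbb Q$, possibly with one element inverted. Up to natural quasi-isomorphism, there is a functorial sequence of complexes*
$$0=F_0\to F_1\to\dots\to F_e=\mathcal D',$$
*with $e$ depending only on $s$, such that for each $j$ one of the following holds.*

(a) *The cone of $F_{j-1}\to F_j$ always has its cohomology in degrees $\le0$.*

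(b) *The cone is naturally a shift of $G(\Omega_U)$, for fixed $P,Q,a,b_K$.*

*Inverting $w\in U$ has the effect of inverting $w\otimes\dots\otimes w$ in these complexes.*

*Proof.* The functors admitting such a sequence are closed under natural extensions, by taking homotopy pull-backs. Filter $\mathcal D'$ according to $P_0$. The piece belonging to $P$ is $M_P\otimes_{U_P}\mathcal T$, where $M_P$ is free over $U_P$, and $\mathcal T$ is the fibre of
$$U_P\to\operatorname{holim}_{Q>P}U_Q.$$

For a graph $E$ on the set of blocks of $P$, let $P/E$ be the partition obtained by merging connected blocks. For each $Q>P$, the non-empty graphs with $P/E\le Q$ have a largest member. By cofinality, the homotopy limit can therefore be computed over the non-empty graphs. So $\mathcal T$ is naturally quasi-isomorphic to the Čech complex with terms $U_{P/E}$ in degree $|E|$.

For each pair $\eta$ of blocks, take the bar resolution of $U$ over $U\otimes U$ and extend it to $U_P$ along those two factors. Call the result $\mathbb B_\eta$. It is a functorial flat resolution of $U_{P/\eta}$. Put $\mathbb B_E=\bigotimes_{\eta\in E}\mathbb B_\eta$ and
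$$\mathcal L=\bigotimes_\eta\operatorname{fib}(U_P\to\mathbb B_\eta),$$
both tensor products being over $U_P$. Then $\mathcal L$ is a derived tensor product of ideals, so it is as in (a).

Since $H_0(\mathbb B_E)=U_{P/E}$, there is a map from $\mathcal L$ to the Čech complex. Its cone is filtered by the positive truncations of the $\mathbb B_E$, with $H_a(\mathbb B_E)$ placed in cohomological degree $|E|-a-1$. For each $E$, the part with $a\ge|E|$ is as in (a). There remain the modules $H_a(\mathbb B_E)$ with $1\le a<|E|$, whose number is bounded in terms of $s$.

Contracting the edges of a spanning forest of $E$ is a natural quasi-isomorphism. It turns $\mathbb B_E$ into a tensor product of Hochschild complexes of $U$, one for each remaining loop. By [**HKR**], the Hochschild homology of $U$ is naturally $\bigwedge\Omega_U$. Thus $M_P\otimes_{U_P}H_a(\mathbb B_E)=G(\Omega_U)$, where $Q=P/E$ and the $b_K$ are the first Betti numbers of the components of $E$. All these constructions commute with localisation up to quasi-isomorphism. ∎

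**4.4. Lemma.** *Let $C$ be a Noetherian local $\mathbb Q$-algebra, let $c\in C$ be such that $c^2-4$ is a unit, and let $m\ge1$. There are a finite free local $C$-algebra $C'=C[y_1,\dots,y_{2m}]/J$ with the same residue field, and polynomials $Z,\zeta\in\mathbb Q[y]$, with the following properties.*

(i) *The ideal $J$ is generated by a regular sequence, and the $y_i$ are nilpotent in $C'$.*

(ii) *In $C'$ we have $\zeta=cZ$ and $\partial\zeta/\partial y_i=c\,\partial Z/\partial y_i$ for all $i$.*

(iii) *The element $Z^m$ is part of a $C$-basis of $C'$.*

*Proof.* For $m=1$, let $J$ be generated by the two partial derivatives of $y_1^4+y_2^4+cy_1^2y_2^2$. Over the residue field these cubic forms have no common factor, so $C'$ is finite free and (i) holds. Put $Z=y_1^2y_2^2$ and $\zeta=-y_1^4-y_2^4$. Then (ii) follows from the definition of $J$ and EULER's formula. The element $Z$ is a basis of the top graded piece, which has degree 4.

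For general $m$, take the $m$-th tensor power over $C$, and let $Z$ and $\zeta$ be the sums of their $m$ copies. Then $Z^m$ is $m!$ times the product of the copies of $y_1^2y_2^2$. ∎

**4.5. Theorem.** *Let $U_0=\mathbb Q[c_1,\dots,c_n]$, and let $A$ be its localisation at a prime ideal containing no $c_i^2-4$. Let $R_0$ be multilinear over $U_0$, and let $T\colon(R_0)_{[s]}\to U_0$ be linear. Then there are a local complete intersection $S$, finite free over $A$ and with the same residue field, an $A$-algebra map $\chi\colon R_0\otimes_{U_0}A\to S$, and an $A$-linear form $\lambda$ on $S$, such that $\lambda\chi$ equals $T$ in degree $[s]$ and zero in the other degrees.*

*Proof.* For a $U$-algebra $C$ and a complex $F$ of $U^{\otimes s}$-modules, write
$$H^i(F;C)=H^i\big(F\otimes^{\mathbf L}_{U^{\otimes s}}C^{\otimes s}\big).$$
A *datum* consists of the following.

- A local complete intersection $C$, finite free over $A$ and with the same residue field.
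- A pair $(U,R)$ with $U$ a polynomial ring, and a map $U\to C$ sending each variable to an element $c$ such that $c^2-4$ is a unit.
- A graded $A$-algebra map $\iota\colon R_0\otimes_{U_0}A\to R\otimes_UC$.
- An element $\nu\in H^0(M_{[s]};C)$ whose image $\bar\nu\in M_{[s]}\otimes_UC$ satisfies $\bar\nu\iota=zT$, where $z$ is part of an $A$-basis of $C$.

Let $\partial$ be the connecting map of (4.1.1). We say that the datum has *level* $j$ if $\partial\nu$ comes from some $\alpha\in H^1(F_j;C)$. Taking $C=A$ and $(U,R)=(U_0,R_0)$ gives a datum of level $e$. We claim that a datum of level $j>0$ yields one of level $j-1$.

In case (a) of **(4.3)**, the cone has $H^1(-;C)=0$, so $\alpha$ already lifts to $F_{j-1}$. Suppose we are in case (b), and write $U=\mathbb Q[c_1,\dots,c_k]$. We will write each $c_i$ as a fraction, clear denominators, and then use **(4.4)** to kill its differential.

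*Step 1.* Put $U^\sharp=\mathbb Q[v_1,w_1,\dots,v_k,w_k]$ and $w=\prod w_i$. Map $U$ to $U^\sharp[1/w]$ by $c_i\mapsto v_i/w_i$. Map $U^\sharp$ to $C^\sharp=C[w_1,\dots,w_k]$ by $v_i\mapsto c_iw_i$.

Choose a homogeneous basis of the part of $R$ of non-empty degree. Multiply its structure constants by a power $w^g$, so that they lie in $U^\sharp$. This defines a multilinear $U^\sharp$-algebra $R^\sharp$. Multiplication by $w^{g(|K|-1)}$ in each degree $K\neq\emptyset$ defines both an isomorphism $R\otimes_UU^\sharp[1/w]\cong R^\sharp[1/w]$ and an algebra map $R\otimes_UC^\sharp\to R^\sharp\otimes_{U^\sharp}C^\sharp$. Let $\iota^\sharp$ be the composite of $\iota$ with the latter. We now have morphisms of pairs, with compatible coefficient rings:
$$(U,R;C)\longrightarrow\big(U^\sharp[1/w],R^\sharp[1/w];C^\sharp[1/w]\big)\longleftarrow(U^\sharp,R^\sharp;C^\sharp).$$

*Step 2.* Let $\Omega^\sharp\subset\Omega_{U^\sharp}$ be the free submodule on the forms
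$$\omega_i=w_i\,dv_i-v_i\,dw_i.$$
Since $dc_i=\omega_i/w_i^2$, the left-hand morphism maps $G(\Omega_U)$ through $G(\Omega^\sharp[1/w])$. On all the groups $H^i$ concerned, the right-hand morphism induces localisation at $W=w\otimes\dots\otimes w$.

Hence, for $N$ large, the images of $W^N\nu$ and $W^N\alpha$ lift to classes $\nu^\sharp$ and $\alpha^\sharp$ over $(U^\sharp,R^\sharp;C^\sharp)$ with two properties. First, $\alpha^\sharp$ maps to $\partial\nu^\sharp$. Second, the image of $\alpha^\sharp$ in the cohomology of the cone comes from the cohomology of $G(\Omega^\sharp)$, with coefficients in $C^\sharp$. As $w$ is a non-zero divisor on $C^\sharp$, we also have
$$\bar\nu^\sharp\iota^\sharp=w^{sN}zT.\tag{1}$$

*Step 3.* Apply **(4.4)** to each $c_i$, with $m=sN$, and let $C'$ be the tensor product over $C$ of the resulting algebras. Let $U'$ be the polynomial ring over $\mathbb Q$ on all the new variables. Define $U^\sharp\to U'$ by $v_i\mapsto\zeta_i$ and $w_i\mapsto Z_i$, and define $C^\sharp\to C'$ by $w_i\mapsto Z_i$. These maps are compatible by **(4.4)**(ii).

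Push $R^\sharp,\iota^\sharp,\nu^\sharp,\alpha^\sharp$ forward to $R',\iota',\nu',\alpha'$. By (1) and **(4.4)**(i),(iii), this gives a datum.

The form $\omega_i$ goes to $Z_i\,d\zeta_i-\zeta_i\,dZ_i$, all of whose coefficients vanish in $C'$ by **(4.4)**(ii). Since $a\ge1$, the map $G(\Omega^\sharp)\to G(\Omega_{U'})$ is therefore a linear combination of module maps, with coefficients in the kernel of $U'^{\otimes s}\to C'^{\otimes s}$. So it induces zero on cohomology with coefficients in $C'$. By Step 2, the image of $\alpha'$ in the cone vanishes. Thus $\alpha'$ lifts to $F_{j-1}$, and the claim is proved.

We arrive at a datum of level 0, so that $\nu$ lifts to $H^0(\mathcal D;C)$. Using the natural map
$$\mathcal D(U,R)\otimes^{\mathbf L}_{U^{\otimes s}}C^{\otimes s}\to\mathcal D(C,R\otimes_UC),$$
we see that **(4.2)** applies to $\bar\nu$. It gives a map $R_0\otimes_{U_0}A\to B\otimes C$ under which $\beta\otimes1$ pulls back to $zT$. Extend $\beta$ by zero in the other degrees. By **(3.4)**, embed $B$ in some $\Lambda_Y$, and extend $\beta$ linearly to $\Lambda_Y$.

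Take $S=\Lambda_Y\otimes C$. Let $\lambda$ be the tensor product of $\beta$ with an $A$-linear form on $C$ which takes the value 1 at $z$. ∎

## 5. THE EMBEDDING THEOREM

**5.1. Theorem.** *Every Artinian local ring $(R,\mathfrak m)$ containing $\mathbb Q$ has a split map to an Artinian local complete intersection with the same residue field.*

*Proof.* By COHEN's theorem, $R=k\oplus\mathfrak m$ for a field $k$. We will construct a map of $k$-algebras. The statement is preserved by extension of $k$, so we may assume that $k$ is finite over $k_0=\mathbb Q(\tau_1,\dots,\tau_n)$.

Since $k$ is a direct factor of $k\otimes_{k_0}k$, the ring $R$ is an algebra retract of $(k_0\oplus\mathfrak m)\otimes_{k_0}k$. So we may assume that $k=k_0$.

Choose $r\ge1$ with $\mathfrak m^{r+1}=0$. Let $\mathcal R=R[t,\mathfrak mt^{-1}]$ be the extended Rees algebra. It is finite and torsion-free over $k[t]$, hence free. With a new variable $\xi$, consider the graded $k[t]$-algebra
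$$\Gamma=k[t]\oplus\mathcal R\xi\oplus\dots\oplus\mathcal R\xi^r\ \subset\ \mathcal R[\xi]/(\xi^{r+1}).$$
For $x,y\in\mathfrak m$ we have in $\Gamma$
$$\frac xt\xi\cdot\frac yt\xi-\frac{xy}t\xi=(\xi-t)\cdot\frac{xy}{t^2}\xi.$$
So $x\mapsto(x/t)\xi$ defines a $k$-algebra map
$$R\to\Gamma/(t-\xi).\tag{1}$$
Its composite with the map to $\mathcal R[\xi]/(\xi^{r+1},t-\xi)=\mathcal R/t^{r+1}\mathcal R$ is the inclusion of the part of degree zero in $t$. Hence (1) is split.

Put $s=r+1$ and
$$\Gamma'=\Gamma^\natural\ltimes\operatorname{Hom}_{k[t]}(\Gamma^\natural,k[t]).$$
This is a multilinear algebra, with the dual of $\Gamma^\natural_K$ placed in degree $[s]\setminus K$. The map $\Gamma\to\Gamma'$ is split by **(0.1)**. Evaluation at 1 is a linear form $T$ on $\Gamma'_{[s]}$. Extended by zero, it gives a perfect pairing $T(xy)$ on $\Gamma'$.

Multiply the basis vectors of non-empty degree by a common denominator from $\mathbb Q[\tau]$. Then $\Gamma'$ and $T$ are defined over $U_0=\mathbb Q[\tau,t]$. Apply **(4.5)** with $A=k[t]_{(t)}$. The resulting map $\chi\colon\Gamma'_A\to S$ is split. Indeed, a retraction is
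$$S\to\operatorname{Hom}_A(\Gamma'_A,A)\cong\Gamma'_A,\qquad f\mapsto\big(x\mapsto\lambda(f\chi(x))\big).$$

By base change, $\Gamma/(t-\xi)=\Gamma_A/(t-\xi)\to S/(t-\xi)$ is split. Now $S$ is a one-dimensional local complete intersection, in which $t$ is a parameter and $\xi$ is nilpotent. So $t-\xi$ is a parameter too, and $S/(t-\xi)$ is an Artinian local complete intersection with residue field $k$. Composing with (1) finishes the proof. ∎

**5.2. Corollary.** *Every Noetherian $\mathbb Q$-algebra embeds in a finite product of Artinian local complete intersections. In particular, let $k$ be a field of characteristic zero. Then a polynomial $f\in k[x_1,\dots,x_n]$ lies in an ideal $I$ if and only if it vanishes at every zero of $I$ in every Artinian local complete intersection over $k$.*

*Proof.* If $0=\bigcap\mathfrak q_i$ is a primary decomposition in $R$, with radicals $\mathfrak p_i$, then $R$ embeds in $\prod(R/\mathfrak q_i)_{\mathfrak p_i}$. Apply **(5.1)** to each factor. ∎

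**5.3. Corollary.** *For each $l$ there is an $N$ with the following property. Every Artinian local ring of length at most $l$, whose residue characteristic is zero or greater than $N$, has a finite split map to an Artinian local complete intersection of length at most $N$.*

*Proof.* Otherwise take a counterexample $R_N$ for each $N$, and let $R$ be a non-principal ultraproduct. By [**Sch**, (1.1)], the ring $R$ is Artinian local. It contains $\mathbb Q$, so there is an $S$ as in **(5.1)**.

The module $S$, its multiplication and the retraction are described by finitely many elements of $R$. Hence $S$ is interpretable in $R$. Being an Artinian local complete intersection of a given length is a first order property: it says that the first Koszul homology of a minimal set of generators of the maximal ideal has length equal to the embedding dimension [**Mats**, §21]. By ŁOŚ's theorem, almost all $R_N$ have a finite split map to a complete intersection of the same length as $S$, a contradiction. ∎

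**5.4. Corollary.** *Let $\Omega$ be existentially closed among the local $\mathbb Q$-algebras with nil maximal ideal. Then every map from an Artinian local ring $R$ to $\Omega$ factors through an Artinian local complete intersection.*

*Proof.* The ring $R$ contains $\mathbb Q$, so we can take $S$ as in **(5.1)**. Then $\Omega\otimes_RS$ is local with nil maximal ideal, and it contains $\Omega$ because $R\to S$ is split. The finitely many equations presenting $S$ over $R$ have a solution in this extension. Hence they have one in $\Omega$. ∎

## 6. A COUNTEREXAMPLE IN POSITIVE CHARACTERISTIC

The restriction on the characteristic in **(5.3)** cannot be made independent of $l$. We use a ring of KOBLITZ, known for the torsion in its divided power envelope (see [**BO**, §3]).

**Counterexample.** Let $\kappa$ be a field of characteristic $p>0$. Put $z_i=x_iy_i$ and $q=z_1+z_2+z_3$, and let
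$$R=\kappa[x_1,x_2,x_3,y_1,y_2,y_3]/(x_i^p,\ y_i^p,\ q).$$
Let $f$ be the integer polynomial $(q^p-z_1^p-z_2^p-z_3^p)/p$.

First, $f\ne0$ in $R$. Grade $R$ by $\mathbb Z^3$, with $\deg x_i=e_i=-\deg y_i$. The part of degree zero is $\kappa[z_1,z_2]/(z_1^p,z_2^p)$, where $z_3=-z_1-z_2$. In this ring, the coefficient of $z_1z_2^{p-1}$ in $f$ is $\pm1$.

Second, every ring map from $R$ to an Artinian local complete intersection $S$ kills $f$. Write $S$ as a power series ring over a field modulo a regular sequence. Lifting this sequence to a Cohen ring gives a flat $\mathbb Z/p^2$-algebra $\tilde S$ with $\tilde S/p\tilde S=S$. Lift the images of the $x_i$ and $y_i$ to $\tilde S$. Then $q$, $x_i^p$ and $y_i^p$ lie in $p\tilde S$, so that $q^p=0$ and $z_i^p=0$. Hence $pf=0$ in $\tilde S$. By flatness, $f\in p\tilde S$, that is, $f=0$ in $S$.

Thus $R$ embeds in no Artinian complete intersection. Neither does the Gorenstein algebra $R\ltimes\operatorname{Hom}_\kappa(R,\kappa)$, which contains it.
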